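\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{hypothesis}{Hypothesis}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\Sy}{{\mathcal S}}
\newcommand{\vp}{\varphi}
\newcommand{\sg}{\varsigma}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Exact bifurcation diagram for double-well NLS]{Exact bifurcation diagram, critical power and stability for semiclassical nonlinear Schr\"odinger equations with a double well}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We count exactly the low-lying stationary states of the semiclassical nonlinear Schr\"odinger equation with a symmetric double well. The count holds in every dimension, for every power and both signs of the nonlinearity, and for nonlinear energies up to order $\hbar$ rather than exponentially small ones. The power separating supercritical from subcritical symmetry breaking is not exactly the two-level value $(3+\sqrt{13})/2$. We compute the leading correction and find that, at the two-level value, the attractive bifurcation is subcritical. For energy-subcritical powers we also decide the orbital stability of all the positive states in this range, including those at the pitchfork and saddle-node points.
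\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the standing waves of the nonlinear Schr\"odinger (NLS) equation
\begin{equation}\label{nls}
i\hbar\,\partial_t\psi=H_0\psi+\epsilon g(x)|\psi|^{2\sigma}\psi,\qquad H_0=-\hbar^2\Delta+V,\qquad \|\psi\|=1,
\end{equation}
in $\R^d$, where $V$ is a symmetric double well and $\hbar$ is small. The equation is a basic model of spontaneous symmetry breaking in Bose--Einstein condensates and optical waveguides.

The spectrum of $H_0$ begins with a doublet $\lambda_\pm=\Omega\mp\omega$, where $\omega$ is exponentially small. Let $\vp_+$ and $\vp_-$ be its even and odd normalized eigenfunctions, and put
\begin{equation}\label{par}
\vp_{R,L}=\frac{\vp_+\pm\vp_-}{\sqrt2},\qquad c=\int g|\vp_R|^{2\sigma+2},\qquad \eta=\frac{\epsilon c}{\omega},\qquad \nu=\int|\vp_R\vp_L| .
\end{equation}
Sacchetti \cite{S} found that the two-level approximation of \eqref{nls} has a pitchfork at $|\eta|=2^\sigma/\sigma$. It becomes subcritical, and is then preceded by two saddle-nodes, when $\sigma$ exceeds
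\[
\sigma_\star=\tfrac12\bigl(3+\sqrt{13}\,\bigr).
\]
Fukuizumi and Sacchetti \cite[Theorem 1]{FS} carried this picture over to \eqref{nls}. They assume that $\eta$ is bounded, so that $\epsilon$ is exponentially small. For $d\ge3$ they also need $\sigma<1/(d-2)$, which excludes $\sigma_\star$ and the cubic equation. Their remainders are controlled with one derivative, and this fixes the number of solutions only away from the degenerate points of the diagram. For $\epsilon<0$ they also study orbital stability away from those points \cite[Theorem 3]{FS}.

The reduction used in \cite{FS} goes back to Kirr, Kevrekidis, Shlizerman and Weinstein \cite{KKSW}, who treated cubic nonlinearities and distant wells. For distant wells, $d=1$, $\epsilon<0$, $\sigma\ge1/2$ and $\sigma\neq\sigma_\star$, Kirr, Kevrekidis and Pelinovsky \cite{KKP} determined the type of the pitchfork near the bifurcation point. Later work includes a dynamical normal form \cite{PP}, the global continuation of ground states \cite{KN}, and the cubic-quintic equation \cite{CM}.

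We improve the main theorem of \cite{FS} as follows.
\begin{itemize}
\item[-] Theorem \ref{T1} gives the exact number of states for every $d$, every $\sigma>0$ and $|\epsilon|c\le\delta\hbar$, degenerate points included. In particular $\eta$ may be exponentially large. When $d\ge2$, $\sigma<1$ and $\epsilon>0$ hold together, we ask that $\nabla V$ and $\nabla g$ be bounded near the symmetry plane.
\item[-] Theorem \ref{T2} shows that the true critical power is
\[
\sigma_\star+\operatorname{sgn}(\epsilon)\Bigl(\frac{3\sigma_\star}{\sqrt{13}}+o(1)\Bigr)\nu,\qquad \nu\asymp\frac{\omega|\log\hbar|}{\hbar}.
\]
So the picture of \cite{FS} must be corrected at $\sigma=\sigma_\star$, $\epsilon<0$.
\item[-] For repulsive nonlinearities, Theorem \ref{T3} removes the smallness of $\epsilon$. It lists all the states with frequency up to any fixed fraction of the gap above the doublet.
\end{itemize}
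Theorems \ref{T4} and \ref{T5} deal with stability. We do not settle the nonlinear stability of the linearly stable sign-changing states, nor the attractive problem for $|\epsilon|c>\delta\hbar$.

The main device is to prescribe the parity $s=\la\psi,\Sy\psi\ra$, where $\Sy$ is the reflection, and to normalize the even and odd parts of $\psi$ separately. The pitchfork then becomes a regular endpoint of one scalar equation.

Section \ref{S2} contains the hypotheses and the linear estimates. Section \ref{S3} treats the stationary problem, Section \ref{S4} linear stability and Section \ref{S5} orbital stability. The Appendix supplies an estimate needed when $\sigma<1$.

{\it Notations.}
\begin{itemize}
\item[$\bullet$] $\|\cdot\|$ and $\la\cdot,\cdot\ra$ refer to $L^2$, and $\B=L^2\cap L^\infty$ has the norm $\max(\|\cdot\|,\|\cdot\|_\infty)$.
\item[$\bullet$] $\Pi_c$ is the orthogonal projection onto $\{\vp_+,\vp_-\}^\perp$.
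\item[$\bullet$] $A\lesssim B$ means $A\le CB$, and $A\asymp B$ means $A\lesssim B\lesssim A$. Except in Section \ref{S5}, constants do not depend on $\hbar$, $\epsilon$, $s$ or $\sigma\in I$. Here $I\subset(0,\infty)$ is an arbitrary compact interval with $\sigma_\star$ in its interior.
\end{itemize}

\section{Main assumptions and preliminary results}\label{S2}

\subsection{Assumptions on the potential and on the nonlinear term}
Let $\Sy$ be the reflection $x_1\mapsto-x_1$. The words even and odd refer to $\Sy$. The following hypotheses are in force throughout.

\begin{hypothesis}
$V$ is real, smooth, bounded and even. It attains its minimum $V_{\min}$ at exactly two points, $x_+\in\{x_1>0\}$ and $x_-=\Sy x_+$. The Hessian is positive definite there, and $\liminf_{|x|\to\infty}V>V_{\min}$.
\end{hypothesis}

\begin{hypothesis}
$g$ is real, $C^1$, bounded and even, and $g(x_\pm)>0$.
\end{hypothesis}

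\begin{hypothesis}\label{H3}
If $\epsilon>0$ and $\sigma<1$, then $\nabla V$ and $\nabla g$ are bounded on some slab $\{|x_1|<r_0\}$.
\end{hypothesis}

Hypothesis \ref{H3} is automatic for $d=1$ and is used only in the Appendix. The condition $g(x_\pm)>0$ takes the place of the condition $c>0$ of \cite{FS}. It gives $c\asymp\hbar^{-d\sigma/2}$.

\subsection{Linear operator}
Put $y=x/\sqrt\hbar$, $y_\pm=x_\pm/\sqrt\hbar$, $r(y)=\min_\pm|y-y_\pm|$ and $\Sigma=\{y_1>0\}$. We rescale unitarily, and keep the names $\vp_\pm$, $\vp_{R,L}$. This does not change $\nu$. The operator $(H_0-\Omega)/\hbar$ becomes $H=-\Delta+W$, with
\begin{equation}\label{W}
C^{-1}\min(r^2,\hbar^{-1})-C\le W\le C\min(r^2,\hbar^{-1}).
\end{equation}
Let $H_\infty$ be the oscillator $-\Delta+\frac12\,y\cdot V''(x_+)y$ minus its lowest eigenvalue. Let $\Phi>0$ be its normalized ground state and $\gamma_0>0$ its second eigenvalue. Fix $0<\gamma_1<\gamma<\gamma_0$.

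We use the following classical facts, valid for small $\hbar$ \cite{H,Si}. With $\kappa=\omega/\hbar$,
\[
H\vp_\pm=\mp\kappa\vp_\pm,\qquad \log(1/\kappa)\asymp1/\hbar .
\]
The third eigenvalue of $H$ tends to $\gamma_0$, so that $H\ge\gamma$ on the range of $\Pi_c$. We may take $\vp:=\vp_+>0$ and $\vp_->0$ on $\Sigma$, and then $\vp_R(\cdot+y_+)\to\Phi$ in $L^2$.

The Harnack and gradient estimates on balls of radius $(1+\min(r,\hbar^{-1/2}))^{-1}$ give
\begin{equation}\label{harn}
|\nabla\log\vp|\lesssim1+\min(r,\hbar^{-1/2}),\qquad \vp\gtrsim e^{-Cr^2}.
\end{equation}

\begin{lemma}\label{L1}
Fix $K>0$ and let $\hbar$ be small.
\begin{itemize}
\item[(i)] If $U\in L^\infty$, $U\ge-K$, and $u\in H^2$ solves $(H+U)u=0$, then $|u|\le C_K\|u\|e^{-r}$.
\item[(ii)] The operators $(H-e)^{-1}\Pi_c$, $|e|\le\gamma/2$, are uniformly bounded on $\B$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Kato's inequality gives $-\Delta|u|\le(K-W)|u|\le C|u|$. Hence $\|u\|_\infty\lesssim\|u\|$ and $u\to0$ at infinity, by the local estimate for subsolutions. Choose $R$ so that $W\ge K+2$ on $\{r>R\}$, and compare there with a multiple of $\sum_\pm e^{-|y-y_\pm|}$.

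(ii) If $v=(H-e)^{-1}\Pi_ch$, then $\|v\|\lesssim\|h\|$ and $-\Delta|v|\le C|v|+C\|h\|_\B$. The same local estimate applies.
\end{proof}

\subsection{Overlap of the single-well states}
On $\Sigma$ consider the probability measure $dm=2\vp^2dy$ and the function $w=\vp_-/\vp$. Then $\int w^2dm=1$ and $\nu=\frac12\int|w^2-1|\,dm$.

\begin{lemma}\label{L2}
We have $\int(w-1)^2dm\lesssim\kappa$ and $\nu\asymp\kappa|\log\hbar|$. If $|\varrho|\lesssim e^{-r/C}$, then
\begin{equation}\label{plateau}
\int\varrho\,(w-1)\,dm=\frac\nu2\int\varrho\,dm+o(\nu)\qquad(\hbar\to0).
\end{equation}
\end{lemma}

\begin{proof}
If the even extension $U$ of $h\vp$ lies in $H^1$, then
\begin{equation}\label{poinc}
\int|\nabla h|^2dm=\la(H+\kappa)U,U\ra\ge\gamma\operatorname{Var}_m(h).
\end{equation}
Moreover $\Delta w+2\nabla\log\vp\cdot\nabla w=-2\kappa w$, that is,
\begin{equation}\label{weq}
\int\nabla w\cdot\nabla h\,dm=2\kappa\int wh\,dm\qquad\text{if } h\vp\in H^1_0(\Sigma).
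\end{equation}
Taking $h=w$ gives $\operatorname{Var}_m(w)\lesssim\kappa$. Thus $\int w\,dm=1+O(\kappa)$ and $\int(w-1)^2dm\lesssim\kappa$.

Next take $h=(w-l)_+$ with $l>0$. By Cauchy--Schwarz, $\operatorname{Var}_m(h)\ge m(w\le l)\int h^2dm$. Therefore
\[
m(w\le l)\,\|(w-l)_+\|_{L^2(m)}\le2\kappa/\gamma .
\]
Let $w_0$ be a median of $w$, and put $v=(w_0-w)_+$ and $T=\int v\,dm$. The choices $l=w_0$ and $l=w_0-x$ give
\begin{equation}\label{weak}
\|(w-w_0)_+\|_{L^2(m)}\lesssim\kappa,\qquad m(v\ge x)\lesssim\kappa/x\quad(x>0).
\end{equation}
It follows that $w_0=1+T+O(\kappa)$, and that
\begin{equation}\label{nuT}
\nu=\int|T-v|\,dm+O(\kappa)=2T+O\bigl(\kappa\log(2+T/\kappa)\bigr).
\end{equation}
In the last step we used $|T-v|=T+v-2\min(T,v)$ and \eqref{weak}.

{\it Lower bound for $T$.} Let $\chi\ge0$ be smooth, equal to $1$ on $[0,\frac14]$ and to $0$ on $[\frac12,\infty)$. Put
\[
h=\chi\bigl(\log(1+|y-y_+|^2)/|\log\hbar|\bigr).
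\]
This function has compact support in $\Sigma$, and $|\Delta h+2\nabla\log\vp\cdot\nabla h|\lesssim1/|\log\hbar|$ by \eqref{harn}. Integrating by parts in \eqref{weq},
\[
\kappa\lesssim-\int(w-w_0)(\Delta h+2\nabla\log\vp\cdot\nabla h)\,dm\lesssim\frac{T+\kappa}{|\log\hbar|}.
\]
Hence $T\gtrsim\kappa|\log\hbar|$, and \eqref{nuT} becomes $\nu=(2+o(1))T$.

{\it Upper bound for $T$.} Let $x<w_0$ be such that $L=\log(x/\kappa)$ exceeds a large constant. Since $w_0\le2$, we have $L\lesssim1/\hbar$. Put $h=\min((v-x/2)_+,x/2)$. Testing \eqref{weq} with $x/2-h$ gives $\int|\nabla h|^2dm\le\kappa x$.

Let $U$ be the even extension of $h\vp$, and let $A=\{U\ne0,\ r^2<\beta L\}$. By \eqref{weak}, $m(h\neq0)\lesssim e^{-L}$. So, by \eqref{harn}, the Lebesgue measure of $A$ is $O(e^{-L/2})$ if $\beta>0$ is a small constant. By \eqref{W} there is $\beta'>0$ with
\[
\la(H+\kappa)U,U\ra\ge\|\nabla U\|^2+(\beta'L-C)\|U\|^2-\beta'L\int_AU^2\ge\tfrac12\beta'L\|U\|^2 .
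\]
The last step uses $\int_AU^2\lesssim|A|^{1/C}\|U\|_{H^1}^2$. Since $\|U\|^2\ge x^2m(v\ge x)/4$, we obtain
\[
m(v\ge x)\lesssim\frac{\kappa}{x\log(x/\kappa)}.
\]
Integration in $x$ gives $T\lesssim\kappa\log\log(1/\kappa)\lesssim\kappa|\log\hbar|$.

{\it Proof of \eqref{plateau}.} By \eqref{weak}, $\int|w-w_0|^{1/2}dm\lesssim\kappa^{1/2}$. Also
\[
(\Delta+2\nabla\log\vp\cdot\nabla+2\kappa)(w-w_0)=-2\kappa w_0 .
\]
The local maximum principle \cite[Theorem 9.20]{GT} bounds a solution by the right-hand side and its $L^p$ mean on a larger ball, for any $p>0$. Thus $|w-w_0|\le C_R\kappa$ on $\{r\le R\}$, and
\[
\int|\varrho||w-w_0|\,dm\le C_R\kappa+Ce^{-R/C}\nu\qquad\text{for every }R.
\]
This integral is therefore $o(\nu)$. Since $w_0-1=\nu/2+o(\nu)$, we get \eqref{plateau}.
\end{proof}

\section{Stationary solutions and bifurcation}\label{S3}

A stationary state is a function $\psi\in H^2\cap L^\infty$, considered up to a constant phase, such that for some $\lambda\in\R$
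\begin{equation}\label{stat}
H_0\psi+\epsilon g|\psi|^{2\sigma}\psi=\lambda\psi,\qquad\|\psi\|=1 .
\end{equation}
Its parity is $s=\la\psi,\Sy\psi\ra$. It is symmetric if $s=1$, antisymmetric if $s=-1$, and asymmetric otherwise.

\begin{definition}
Fix any $K_0>0$, and recall that $\gamma_1\in(0,\gamma_0)$ is arbitrary. A stationary state is \emph{low-lying} if $\lambda\le\Omega+\gamma_1\hbar$ and $\epsilon g|\psi|^{2\sigma}\ge-K_0\hbar$.
\end{definition}

The second condition is empty when $\epsilon g\ge0$. In the attractive case it discards narrow spikes such as those of \cite{FW}. The two-level diagram is described by the function
\[
\Gamma_0(s)=\frac{s}{2^{\sigma+1}}\,\frac{(1+z)^\sigma-(1-z)^\sigma}{z},\qquad z=\sqrt{1-s^2},\qquad\Gamma_0(\pm1)=\pm\frac{\sigma}{2^\sigma}.
\]
We put $\alpha=\min(1,2\sigma)$.

\begin{theorem}\label{T1}
Let $d\ge1$ and fix the sign $\pm$ of $\epsilon$. There are $\delta,\hbar^\star>0$ and, for $\hbar<\hbar^\star$, numbers $\sigma^\pm_\hbar\in I$ and $\eta^\star_\hbar=\eta^\star_\hbar(\sigma,\pm)$ with the following property. For $\sigma\in I$ and $0<|\epsilon|c\le\delta\hbar$, the low-lying states are exactly one symmetric state, one antisymmetric state, and $N$ pairs $\{\psi,\Sy\psi\}$ of asymmetric states, where:
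\begin{itemize}
\item[-] if $\sigma\le\sigma_\hbar^\pm$, then $N=0$ for $|\eta|\le\eta^\star_\hbar$ and $N=1$ for $|\eta|>\eta^\star_\hbar$;
\item[-] if $\sigma>\sigma_\hbar^\pm$, there is a saddle-node value $\eta^{sn}_\hbar<\eta^\star_\hbar$ such that
\[
N=\begin{cases}0,&|\eta|<\eta^{sn}_\hbar,\\ 2,&\eta^{sn}_\hbar<|\eta|<\eta^\star_\hbar,\\ 1,&|\eta|=\eta^{sn}_\hbar\ \text{ or }\ |\eta|\ge\eta^\star_\hbar.\end{cases}
\]
\end{itemize}
The asymmetric pairs form one continuous curve. It issues at $|\eta|=\eta^\star_\hbar$ from the symmetric state if $\epsilon<0$, and from the antisymmetric state if $\epsilon>0$.

All these states are real up to a phase, and $\|\Pi_c\psi\|\lesssim|\epsilon|c/\hbar$. The asymmetric ones satisfy $|\Gamma_0(s)+1/\eta|\lesssim(\nu+|\epsilon|c/\hbar)^\alpha$. Finally,
\[
\eta^\star_\hbar=2^\sigma/\sigma+O(\nu^\alpha),\qquad\eta^{sn}_\hbar=1/\max\Gamma_0+O(\nu^\alpha).
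\]
\end{theorem}

\begin{theorem}\label{T2}
As $\hbar\to0$ we have $\nu\asymp\omega|\log\hbar|/\hbar$ and
\[
\sigma^\pm_\hbar=\sigma_\star\pm\Bigl(\frac{3\sigma_\star}{\sqrt{13}}+o(1)\Bigr)\nu .
\]
In particular, for $\sigma=\sigma_\star$ and all small $\hbar$, the pitchfork is supercritical if $\epsilon>0$ and subcritical if $\epsilon<0$.
\end{theorem}

\begin{theorem}\label{T3}
Suppose also that $g\ge0$. For small $\hbar$ and $\sigma\in I$ there are three numbers $\epsilon^s,\epsilon^a,\epsilon^{as}\in[\delta\hbar/c,\,C\hbar/c]$ with the following property. For every $\epsilon>\delta\hbar/c$, the stationary states with $\lambda\le\Omega+\gamma_1\hbar$ are exactly: one symmetric state if $\epsilon\le\epsilon^s$, one antisymmetric state if $\epsilon\le\epsilon^a$, and one asymmetric pair if $\epsilon\le\epsilon^{as}$. These states continue the branches of Theorem \ref{T1}. Along each branch $\lambda$ increases with $\epsilon$ until it reaches $\Omega+\gamma_1\hbar$.
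\end{theorem}

\begin{remark}
The restriction $\gamma_1<\gamma_0$ reflects the third eigenvalue of $H_0$, which equals $\Omega+(\gamma_0+o(1))\hbar$. Theorem \ref{T3} also shows that the range $|\epsilon|c\lesssim\hbar$ in Theorem \ref{T1} has the optimal order.
\end{remark}

\begin{remark}
When $N=2$ we call \emph{inner} the pair with the larger $|s|$. The pair at $|\eta|=\eta_\hbar^{sn}$ is the \emph{saddle-node} pair. All other asymmetric states are \emph{outer}. In \cite{FS} the inner states are labelled (as2), and the outer ones (as) or (as1).
\end{remark}

\subsection{Reduction at fixed parity}
Put $\psi(x)=\hbar^{-d/4}u(y)$, $e=(\lambda-\Omega)/\hbar$, $\mu=\epsilon c/\hbar=\kappa\eta$ and $f(u)=|u|^{2\sigma}u$. Then \eqref{stat} reads
\begin{equation}\label{res}
Hu+\mu Gf(u)=eu,\qquad\|u\|=1 .
\end{equation}
Here $G$ is the multiple of $g(\sqrt\hbar\,y)$ with $\int G|\vp_R|^{2\sigma+2}=1$. It is uniformly bounded, and it tends to $G_\infty=(\int\Phi^{2\sigma+2})^{-1}$ near $y_\pm$. The energy is
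\[
E(u)=\la Hu,u\ra+\frac\mu{\sigma+1}\int G|u|^{2\sigma+2}.
\]

Define $\Psi(X,Y)$ for $X,Y\ge0$ by
\[
\Psi(A^2,B^2)=\frac{|A+B|^{2\sigma+2}+|A-B|^{2\sigma+2}}{2\sigma+2}.
\]
If $A$ is a real even function and $B$ a real odd one, the even and odd parts of $f(A+B)$ are $\Psi_X(A^2,B^2)A$ and $\Psi_Y(A^2,B^2)B$. Note that $\Psi_X(X,0)=X^\sigma$ and $\Psi_Y(X,0)=(2\sigma+1)X^\sigma$.

The function $\Psi$ is homogeneous of degree $\sigma+1$. Away from the origin it is analytic off the diagonal, axes included, and $C^2$ across the diagonal. Consequently:
\begin{itemize}
\item[-] its second derivatives are $O((X+Y)^{\sigma-1})$;
\item[-] the map $(A,B)\mapsto\nabla\Psi(A^2,B^2)$ is locally $\alpha$-H\"older;
\item[-] for $\sigma>3$, it is $C^4$ in $(X,Y,\sigma)$ on the closed quadrant.
\end{itemize}
For $s\in[-1,1]$ put
\[
p=\sqrt{(1+s)/2},\qquad q=\sqrt{(1-s)/2},\qquad F(s)=\Psi(p^2,q^2).
\]
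Since $(p\pm q)^2=1\pm z$, we have $\Gamma_0=-2^{-\sigma}F'$. We look for real normalized functions, $a$ even and $b$ odd, such that
\begin{equation}\label{sys}
(H+\mu G\Psi_X)a=e_+a,\qquad(H+\mu G\Psi_Y)b=e_-b .
\end{equation}
Here and below, derivatives of $\Psi$ without arguments are taken at $(p^2a^2,q^2b^2)$. The function $u_s=pa+qb$ then has parity $s$ and satisfies
\begin{equation}\label{us}
Hu_s+\mu Gf(u_s)=e_+pa+e_-qb .
\end{equation}

\begin{lemma}\label{L3}
For small $\hbar$ and $|\mu|$, system \eqref{sys} has a family of solutions, indexed by $s\in[-1,1]$, with $a>0$, $b>0$ on $\Sigma$, and
\[
\|a-\vp_+\|_\B+\|b-\vp_-\|_\B+|e_\pm\pm\kappa|\lesssim|\mu| .
\]
The family is continuous in $(s,\mu)$ with values in $H^2\cap L^\infty$, and it is $C^1$ for $|s|<1$. For $\sigma\ge3.1$ it is $C^3$ in $(s,\mu,\sigma)$ up to $s=\pm1$, with uniform bounds in $\B$.

Up to phase and reflection, the low-lying states are $u_1$, $u_{-1}$, and those $u_s$, $|s|<1$, for which $e_+=e_-$.
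\end{lemma}

\begin{proof}
Let $|s|<1$. Write $A=pa=\rho_+\vp_++A_c$ and $B=qb=\rho_-\vp_-+B_c$, with $A_c,B_c$ in the range of $\Pi_c$ and
\[
\rho_+=(p^2-\|A_c\|^2)^{1/2},\qquad\rho_-=(q^2-\|B_c\|^2)^{1/2}.
\]
Let $f_\pm$ be the even and odd parts of $Gf(A+B)$. Then \eqref{sys} becomes
\begin{equation}\label{fix}
\begin{gathered}
A_c=-\mu(H-e_+)^{-1}\Pi_cf_+,\qquad B_c=-\mu(H-e_-)^{-1}\Pi_cf_-,\\
e_\pm=\mp\kappa+\mu\la\vp_\pm,f_\pm\ra/\rho_\pm .
\end{gathered}
\end{equation}
Consider the set $\|A_c\|_\B\le p/2$, $\|B_c\|_\B\le q/2$. On it $\|f_+\|_\B\lesssim p$ and $\|f_-\|_\B\lesssim q$. The quantities $\rho_\pm$ and $f_\pm$ have Lipschitz constants $O(1)$, while $pe_+$ and $qe_-$ have Lipschitz constants $O(\mu)$. By Lemma \ref{L1}(ii), \eqref{fix} defines a contraction of this set with constant $O(\mu)$. Its fixed point has $\|A_c\|_\B\lesssim|\mu|p$ and $\|B_c\|_\B\lesssim|\mu|q$. It is $C^1$ in $(s,\mu)$, because $f$ is $C^1$ on $\B$.

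If $U$ is even and $\|U\|_\infty$ is small, then $H+U$ has exactly one even and one odd eigenvalue in $(-\infty,\gamma_1]$. Hence $a$ and $b$ are the lowest even and odd eigenfunctions of the two operators in \eqref{sys}. This gives their signs.

For $s=1$ we take $B=0$, obtain $a$ from \eqref{fix}, and define $b$ as the lowest odd eigenfunction of $H+(2\sigma+1)\mu Ga^{2\sigma}$. The case $s=-1$ is analogous. Since the contraction is uniform, $(A,B)$ is continuous in $\B$ up to $s=\pm1$. The potentials in \eqref{sys} are then continuous in $L^\infty$, and so $a,b,e_\pm$ are continuous too.

For $\sigma\ge3.1$ we take $A_c/p$ and $B_c/q$ as unknowns. The maps $f_+/p=G\Psi_Xa$ and $f_-/q=G\Psi_Yb$ are $C^3$ on $\B\times\B$, jointly with $s\in[-1,1]$ and $\sigma$, with uniform bounds. The implicit function theorem gives the stated smoothness. Regularity with values in $H^2$ follows from \eqref{sys}.

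By \eqref{us}, the functions listed in the lemma are low-lying states. Conversely, let $u$ be low-lying. Lemma \ref{L1}(i) gives $\|u\|_\infty\lesssim1$. So $H+\mu G|u|^{2\sigma}$ has exactly two eigenvalues in $(-\infty,\gamma_1]$, counted with multiplicity, and both are $O(\kappa+|\mu|)$. The lowest is simple, hence so is the other. Therefore $u$ is real up to a phase.

The even and odd parts $A,B$ of $u$ have norms $p,q$, where $s$ is the parity of $u$. They solve the two linear equations \eqref{sys} with $e_\pm=e$. After a change of sign and a reflection, $\la\vp_+,A\ra\ge0$ and $\la\vp_-,B\ra\ge0$. Lemma \ref{L1} gives $\|A_c\|_\B\lesssim|\mu|p$ and $\|B_c\|_\B\lesssim|\mu|q$. Thus $u=u_s$, by uniqueness of the fixed point.
\end{proof}

Pairing \eqref{sys} with $\vp_\pm$ gives $e_--e_+=2(\kappa+\mu\Gamma)$, where
\begin{equation}\label{Gam}
\Gamma(s,\mu)=\frac12\left[\frac{\la\vp_-,G\Psi_Yb\ra}{\la\vp_-,b\ra}-\frac{\la\vp_+,G\Psi_Xa\ra}{\la\vp_+,a\ra}\right].
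\end{equation}
By \eqref{us}, the reduced energy $\E(s)=E(u_s)$ satisfies
\begin{equation}\label{Ep}
\E'(s)=\tfrac12(e_+-e_-)=-\kappa\bigl(1+\eta\,\Gamma(s,\kappa\eta)\bigr).
\end{equation}
So the asymmetric pairs correspond bijectively to the zeros of $\E'$ in $(-1,1)$.

\begin{lemma}\label{L4}
\begin{itemize}
\item[(i)] $|\Gamma-\Gamma_0|\lesssim(|\mu|+\nu)^\alpha$ for $s\in[-1,1]$.
\item[(ii)] As $(\hbar,\mu)\to(0,0)$ with $\mu\ne0$, we have $\partial_s\Gamma-\Gamma_0'\to0$ and $\partial_\mu(\mu\Gamma)-\Gamma_0\to0$. The convergence is uniform for $-\frac12\le s<1$. If $\epsilon>0$, it is uniform for $|s|<1$.
\item[(iii)] For $\sigma\ge3.1$, $\Gamma$ is bounded in $C^3$ as a function of $(s,\mu,\sigma)$. As $(\hbar,\mu)\to(0,0)$, it tends to $\Gamma_0$ in $C^2$ as a function of $(s,\sigma)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The H\"older continuity of $\nabla\Psi$ gives $\Gamma(s,\mu)=\Gamma(s,0)+O(|\mu|^\alpha)$. With $\varrho=G\vp^{2\sigma}$, homogeneity gives
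\begin{equation}\label{G0}
\Gamma(s,0)=-\int\varrho\,\partial_s\Psi(p^2,q^2w^2)\,dm,\qquad 1=(\sigma+1)\int\varrho\,\Psi(\tfrac12,\tfrac12w^2)\,dm .
\end{equation}
The second identity is the normalization of $G$. The function $\varrho(1+w)^{2\sigma}$ is bounded. So replacing $w$ by $1$ changes each integrand by $O(|w-1|^\alpha+|w-1|^2)$, and each integral by $O(\nu^\alpha)$. This gives first $\int\varrho\,dm=2^{-\sigma}+O(\nu^\alpha)$, and then (i).

(iii) The bound follows from \eqref{Gam} and Lemma \ref{L3}. The convergence follows from (i) by interpolation.

(ii) Let $D=\frac12(a^2\partial_X-b^2\partial_Y)$, which acts on $\Psi$ as $\partial_s$ with $a$ and $b$ frozen. Put
\[
n=pb-qa,\qquad v=p\,\partial_sa+q\,\partial_sb,\qquad Z=pa\,D\Psi_X+qb\,D\Psi_Y .
\]
Then $\partial_su_s=-n/(4pq)+v$, and $v\perp a,b$. Let $\mathcal L=H+\mu Gf'(u_s)-e_+P_+-e_-P_-$, where $P_\pm=(1\pm\Sy)/2$. We differentiate \eqref{us} in $s$. We also differentiate the identity $f(pa+qb)=\Psi_Xpa+\Psi_Yqb$ with $a,b$ frozen, and use \eqref{sys}. The results are
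\begin{equation}\label{Lu}
\mathcal L\,\partial_su_s=e_+'pa+e_-'qb,\qquad-\mathcal Ln/(4pq)=\mu GZ .
\end{equation}
The symmetric operator $\mathcal L$ is uniformly $H^1$-coercive on $\{a,b\}^\perp$. Pairing \eqref{Lu} with $v$ therefore gives $\|v\|_{H^1}\lesssim|\mu|\,\|GZ\|_{H^{-1}}$. Pairing it with $-n/(4pq)$, and using $e_+'-e_-'=-2\mu\,\partial_s\Gamma$, gives
\[
-\partial_s\Gamma=\int G\,D^2\Psi+2\la GZ,v\ra .
\]
Next, $\partial_\mu\E=(\sigma+1)^{-1}\int G|u_s|^{2\sigma+2}$, because $\partial_\mu u_s\perp a,b$. Equality of the mixed derivatives of $\E$ gives
\[
-\partial_\mu(\mu\Gamma)=\int G\,D\Psi+2\la Gf(u_s),v\ra .
\]
It is thus enough to prove that
\begin{equation}\label{key}
\|GZ\|_{H^{-1}}\lesssim1,\qquad\int G\,D^j\Psi=2^{-\sigma}F^{(j)}(s)+o(1)\quad(j=1,2).
\end{equation}
We have $|D\Psi|\lesssim(a^2+b^2)^{\sigma+1}$ and
\begin{equation}\label{ptw}
|Z|\lesssim(a^2+b^2)(pa+q|b|)^{2\sigma-1},\qquad|D^2\Psi|\lesssim(a^2+b^2)^2(pa+q|b|)^{2\sigma-2}.
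\end{equation}
For $\sigma\ge1$ all three are $O(e^{-r})$, by Lemma \ref{L1}. After translation by $y_+$, both $a$ and $b$ tend locally uniformly to $\Phi/\sqrt2$. The integrands are even. Hence \eqref{key} follows by dominated convergence along any sequence on which $(s,\sigma)$ converges. The same argument covers $j=1$ for all $\sigma$. The rest of \eqref{key} for $\sigma<1$ is proved in the Appendix.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}
The next lemma is a form of \cite[Lemma 4]{FS}. We include a short proof.

\begin{lemma}\label{L5}
The function $\Gamma_0$ is odd, $C^1$, and positive on $(0,1]$, with $\Gamma_0'(0)=\frac12$ and
\begin{equation}\label{slope}
\Gamma_0'(1)/\Gamma_0(1)=-\tfrac13(\sigma^2-3\sigma-1).
\end{equation}
If $\sigma<\sigma_\star$, then $\Gamma_0'>0$ on $[-1,1]$. For every $\sigma$, we have $\Gamma_0''<0$ at each zero of $\Gamma_0'$ in $(0,1]$.
\end{lemma}

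\begin{proof}
The properties listed before \eqref{slope} are clear from the definition. With $s=1/\cosh\tau$ we have $\Gamma_0=2^{-\sigma}\sinh(\sigma\tau)/(\sinh\tau\cosh^\sigma\tau)$. Hence
\[
\frac{d}{d\tau}\log\Gamma_0=-\frac{P(\tau)}{4\sinh\tau\cosh\tau\sinh\sigma\tau}=\frac{\sigma^2-3\sigma-1}3\,\tau+O(\tau^3),
\]
where
\[
P(\tau)=\sinh((\sigma+2)\tau)-2(\sigma-1)\sinh(\sigma\tau)+(2\sigma+1)\sinh((\sigma-2)\tau).
\]
This proves \eqref{slope}. The odd function $P$ is positive for large $\tau$. It is a combination of at most six real exponentials, so by Rolle's theorem it has at most five real zeros, counted with multiplicity.

If $\sigma\ne\sigma_\star$, the origin is a triple zero. There is then at most one positive zero, and it is simple. The sign of $P$ near $0$ shows that it exists exactly when $\sigma>\sigma_\star$. If $\sigma=\sigma_\star$, the origin has multiplicity exactly five and $P>0$ on $(0,\infty)$. This means that $\Gamma_0''(1)<0$.
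\end{proof}

Let $\sg=-\operatorname{sgn}\epsilon$ and $\xi=|\eta|\le\delta/\kappa$, and put $Q(s,\xi)=\sg\xi\,\Gamma(\sg s,-\sg\kappa\xi)$. By \eqref{Ep},
\begin{equation}\label{EQ}
\E'(\sg s)=\kappa\,(Q(s,\xi)-1).
\end{equation}
We have to count the solutions $s\in(-1,1)$ of $Q=1$. By Lemma \ref{L4},
\[
Q=\xi(\Gamma_0+o(1)),\qquad\partial_sQ=\xi(\Gamma_0'+o(1)),\qquad\partial_\xi Q=\Gamma_0+o(1).
\]
The first formula holds on $[-1,1]$ and the other two on $[-\frac12,1)$. The errors are as small as we wish if $\delta$ and $\hbar^\star$ are small. Choose $s_0\in(0,\frac12)$ such that $\Gamma_0'\ge\frac14$ on $[-s_0,s_0]$ and $\Gamma_0(s_0)<\Gamma_0(1)$, for all $\sigma\in I$.

For $s\le-s_0$ we have $Q<0$, so there is no solution. For $s\in[s_0,1]$, $Q$ increases in $\xi$ at a rate bounded from below. So $Q=1$ is equivalent to $\xi=\Xi(s)$, where $\Xi$ is continuous, is $C^1$ for $s<1$, and satisfies
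\[
\Xi=1/\Gamma_0+O(\nu^\alpha),\qquad\Xi'=-\partial_sQ/\partial_\xi Q,\qquad\Xi'(s_0)<0,\qquad\Xi(s_0)>\Xi(1).
\]
On $[-s_0,s_0]$ we have $\partial_sQ>0$. Hence there is exactly one solution in $(-s_0,s_0)$ if $\xi>\Xi(s_0)$, and none otherwise. This solution continues the graph of $\Xi$. We set $\eta^\star_\hbar=\Xi(1)$. It remains to find the shape of $\Xi$.

If $\sigma\le3.2$, then $\Gamma_0'$ has a positive lower bound, so $\Xi'<0$.

If $\sigma\ge3.1$, then $\Xi\to1/\Gamma_0$ in $C^2$ with respect to $(s,\sigma)$, by Lemma \ref{L4}(iii). By Lemma \ref{L5} and compactness, $\Xi''>0$ at every zero of $\Xi'$ in $[s_0,1]$. Since $\Xi'(s_0)<0$, there are only two possibilities:
\begin{itemize}
\item[-] $\Xi'(1)\le0$, and then $\Xi'<0$ on $[s_0,1)$;
\item[-] $\Xi'(1)>0$, and then $\Xi$ has exactly one critical point, a nondegenerate minimum in $(s_0,1)$.
\end{itemize}
In the second case we set $\eta^{sn}_\hbar=\min\Xi$. By \eqref{slope}, $\Xi'(1)$ tends to $2^\sigma(\sigma^2-3\sigma-1)/(3\sigma)$ in $C^1$ as a function of $\sigma$. So it has exactly one zero $\sigma_\hbar^\pm$, where it passes from negative to positive values, and $\sigma_\hbar^\pm\to\sigma_\star$.

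This gives the stated values of $N$. The remaining assertions follow from Lemmas \ref{L3} and \ref{L4}(i). \qed

We note for later use that $\partial_sQ$ is positive at outer states, zero at saddle-node states and negative at inner states.

\subsection{Proof of Theorem \ref{T2}}
The order of $\nu$ is given by Lemma \ref{L2}. At $\sigma=\sigma^\pm_\hbar$ we have $\partial_s\Gamma(\sg,\mu)=0$ for some $\mu=O(\kappa)$. Since $\kappa=o(\nu)$, Lemma \ref{L4}(iii) gives $\partial_s\Gamma(\sg,0)=o(\nu)$.

The function $w\mapsto\partial_s^2\Psi(p^2,q^2w^2)$ has second derivative $O((1+w)^{2\sigma})$. We differentiate \eqref{G0} in $s$, expand at $w=1$ and apply Lemma \ref{L2}. This gives
\[
-\partial_s\Gamma(s,0)=\Bigl(\int\varrho\,dm\Bigr)\,\partial_s^2\bigl[F+\nu q^2\Psi_Y(p^2,q^2)\bigr]+o(\nu).
\]
At the point $(p^2,q^2)$ we have $p^2\Psi_X+q^2\Psi_Y=(\sigma+1)F$ and $\Psi_X-\Psi_Y=2F'$. Therefore
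\[
q^2\Psi_Y(p^2,q^2)=\tfrac12\bigl[(\sigma+1)(1-s)F-(1-s^2)F'\bigr].
\]
At $s=\pm1$ the second derivative of this expression is $-\sigma F'+O(|F''|)$. Hence
\[
(1+O(\nu))\,F''(\sg)=\sigma\nu F'(\sg)+o(\nu).
\]
Since $F$ is even, \eqref{slope} gives $F''(\sg)/F'(\sg)=-\sg(\sigma^2-3\sigma-1)/3$. Thus
\[
\sigma^2-3\sigma-1=-3\sg\sigma_\star\nu+o(\nu).
\]
The left side equals $(\sqrt{13}+o(1))(\sigma-\sigma_\star)$, and $-\sg=\operatorname{sgn}\epsilon$. \qed

\subsection{Proof of Theorem \ref{T3}}
Let $u$ solve \eqref{res} with $\mu>0$ and $e\le\gamma_1$. Since $G\ge0$, the number $e$ is one of the two lowest eigenvalues of $H+\mu G|u|^{2\sigma}$ and is simple. So we may take $u$ real. Lemma \ref{L1} gives $|u|\lesssim e^{-r}$. Hence $\int G|u|^{2\sigma+2}\gtrsim1$, and $\mu\lesssim e+\kappa$.

Choose $\delta_1\in(0,\gamma_1)$ so that $e\le\delta_1$ implies $\mu<\delta$. By Lemma \ref{L3}, $\mu\le\delta$ implies $e\lesssim\kappa+\mu$. So $\mu\asymp1$ whenever $e\in[\delta_1,\gamma_1]$. For such $e$ put
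\[
v=\mu^{1/2\sigma}u,\qquad L_+=H+Gf'(v)-e .
\]
Then $Hv+Gf(v)=ev$. We claim that, for small $\hbar$, $L_+$ is invertible and $\la v,L_+^{-1}v\ra>0$.

Take any sequence of such solutions with $\hbar\to0$. By the uniform decay and elliptic estimates, along a subsequence $e$ and $\sigma$ converge, and $v-v_+(\cdot-y_+)-\Sy[v_-(\cdot-y_+)]\to0$ in $\B$. The limits are not both zero, and they solve
\[
(H_\infty+G_\infty|v_\pm|^{2\sigma})v_\pm=ev_\pm .
\]
If $v_\pm\ne0$, then $e<\gamma_0$ must be the lowest eigenvalue of the operator on the left. In that case $L^\pm=H_\infty+G_\infty f'(v_\pm)-e$ is positive definite. If $v_\pm=0$, then $L^\pm=H_\infty-e$ is invertible, because $0<e<\gamma_0$.

Suppose that $L_+$ had an eigenvalue tending to $0$. By Lemma \ref{L1}(i), its eigenfunction would produce in the limit a nonzero element of $\ker L^+$ or $\ker L^-$. So $L_+^{-1}$ is uniformly bounded. Taking weak limits of $L_+^{-1}v$ in each well gives
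\[
\la v,L_+^{-1}v\ra\to\sum_\pm\la v_\pm,(L^\pm)^{-1}v_\pm\ra>0 .
\]
This proves the claim.

For fixed $\hbar$, the set of these pairs $(e,v)$ is compact in $\R\times\B$. By the claim and the implicit function theorem, it is a finite union of disjoint $C^1$ graphs over $[\delta_1,\gamma_1]$. On each graph $\partial_e\mu^{1/\sigma}=2\la v,L_+^{-1}v\ra>0$, and the symmetry type is constant by local uniqueness.

At $e=\delta_1$ we have $1\lesssim\mu<\delta$. So each graph starts on the symmetric branch, the antisymmetric branch or one of the two outer branches of Theorem \ref{T1}. Along each of these four branches, $e$ goes from $O(\kappa)$ to a value above $\delta_1$ as $\mu$ grows to $\delta$. Every crossing of the level $\delta_1$ is upward, so there is exactly one. Up to the sign of $v$ there are therefore exactly four graphs. Their endpoints at $e=\gamma_1$ define $\epsilon^s$, $\epsilon^a$ and $\epsilon^{as}$. \qed

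\section{Linear stability}\label{S4}

Let $u=u_s$ be one of the states of Theorem \ref{T1}. Here and in Section \ref{S5} we decrease $\delta$ and $\hbar^\star$ if necessary. The linearized flow is generated by $\mathcal A(v_1,v_2)=(L_-v_2,-L_+v_1)$, where
\[
L_-=H+\mu G|u|^{2\sigma}-e,\qquad L_+=H+(2\sigma+1)\mu G|u|^{2\sigma}-e .
\]

\begin{theorem}\label{T4}
Exclude the symmetric state for $\eta<-\eta_\hbar^\star$, the antisymmetric state for $\eta>\eta^\star_\hbar$, and the inner states. For every other state of Theorem \ref{T1}, $\mathcal A$ has no eigenvalue off the imaginary axis.
\end{theorem}

Let $M_\pm$ be the compression of $L_\pm$ to $u^\perp=\operatorname{span}(n)\oplus\{a,b\}^\perp$, where $n=pb-qa$. By \eqref{sys}, $\|M_\pm n\|\lesssim\kappa+|\mu|$, while $M_\pm\ge\gamma/2$ on $\{a,b\}^\perp$. So the spectrum of $M_\pm$ below $\gamma/2$ consists of one simple eigenvalue $\ell_\pm$.

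\begin{lemma}\label{L6}
The signs of $\ell_\pm$ are as follows.
\[
\begin{array}{l|c|l}
\text{state}&\ell_-&\ell_+\\\hline
\text{symmetric, }\epsilon>0&+&+\\
\text{symmetric, }\epsilon<0&+&\operatorname{sgn}(\eta^\star_\hbar-|\eta|)\\
\text{asymmetric, }\epsilon<0&+&+\text{ (outer)},\ \ 0\text{ (saddle-node)},\ \ -\text{ (inner)}\\
\text{antisymmetric, }\epsilon<0&-&-\\
\text{antisymmetric, }\epsilon>0&-&\operatorname{sgn}(\eta-\eta^\star_\hbar)\\
\text{asymmetric, }\epsilon>0&-&-\text{ (outer)},\ \ 0\text{ (saddle-node)},\ \ +\text{ (inner)}
\end{array}
\]
The states in the first three rows are positive, and the others change sign.
\end{lemma}

\begin{proof}
The two lowest eigenvalues of $L_-$ are $0$ and $\ell_-$, and they are distinct. So $\ell_-\neq0$, and $\ell_->0$ exactly when $u$ is positive. This settles $s=\pm1$. Along the asymmetric curve $\ell_-$ is continuous, so it keeps the sign it has at the pitchfork.

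For $s=\pm1$, $n$ is an eigenfunction of $L_+$, and $\ell_+=\pm(e_--e_+)=\mp2\E'(\pm1)$. For $|s|<1$ we have $L_+=\mathcal L$. By \eqref{Lu}, the vector $\partial_su_s\in u^\perp$ is $L_+$-orthogonal to $\{a,b\}^\perp$, and $\la L_+\partial_su_s,\partial_su_s\ra=\E''(s)/2$. So $\ell_+$ has the sign of $\E''(s)$. The table now follows from \eqref{EQ} and the properties of $Q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
Let $\Lambda$ be an eigenvalue with $\operatorname{Re}\Lambda\ne0$. Projecting onto $u^\perp$, we get nonzero vectors with $M_-v_2=\Lambda v_1$ and $M_+v_1=-\Lambda v_2$. Put $\zeta=\la v_1,v_2\ra$. The numbers
\[
\la v_1,M_+v_1\ra=-\Lambda\zeta,\qquad\la v_2,M_-v_2\ra=\Lambda\bar\zeta
\]
are real. Their sum is $-2i\Lambda\operatorname{Im}\zeta$, so $\zeta$ is real and the two numbers are opposite.

A vector $v$ with $\la v,M_+v\ra\le0$ or $\la v,M_-v\ra\le0$ makes a small angle with the line through $n$. Two nonzero vectors of this kind cannot be orthogonal. Hence $\zeta\ne0$.

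Suppose that $\la v_2,M_-v_2\ra<0<\la v_1,M_+v_1\ra$; the other case is symmetric. Then $\ell_-<0$, and $M_+$ is positive on the hyperplane $v_2^\perp$. This hyperplane is $M_+$-orthogonal to $v_1$ and does not contain $v_1$. Thus $\ell_+>0$. In either case $\ell_+\ell_-<0$, and by Lemma \ref{L6} this happens only for the excluded states.
\end{proof}

\section{Orbital stability}\label{S5}

In this section $\sigma<2/(d-2)$ if $d\ge3$. Then $E\in C^2(H^1)$, and \eqref{nls} is locally well posed in $H^1$. Mass and energy are conserved, and a solution continues as long as its $H^1$ norm stays bounded \cite{C}.

\begin{definition}
A state $u$ is \emph{orbitally stable} if every $H^1$-neighbourhood of the circle $\{e^{i\theta}u\}$ contains, for all $t\ge0$, every solution that starts close enough to this circle. Otherwise it is \emph{unstable}.
\end{definition}

\begin{theorem}\label{T5}
Consider the states of Theorem \ref{T1}.
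\begin{itemize}
\item[-] Let $\epsilon<0$. The symmetric state is stable for $|\eta|<\eta^\star_\hbar$ and unstable for $|\eta|>\eta^\star_\hbar$. At $|\eta|=\eta^\star_\hbar$ it is stable if and only if $\sigma\le\sigma_\hbar^-$. The outer states are stable. The inner and saddle-node states are unstable.
\item[-] Let $\epsilon>0$. The symmetric state is stable. The antisymmetric state is unstable for $\eta>\eta^\star_\hbar$, and the inner states are unstable.
\end{itemize}
\end{theorem}

\begin{remark}
The states not covered by Theorem \ref{T5} change sign and fall under Theorem \ref{T4}. We make no claim on their orbital stability. Excited states of this kind may be destabilized by radiation; see \cite{Cu}.
\end{remark}

We use the Lyapunov method of Grillakis, Shatah and Strauss \cite{GSS}, in the form given by Ohta \cite{O} and, for degenerate points, by Maeda \cite{M}. We give the details, since at the pitchfork $L_+$ has a kernel, which \cite{M} excludes.

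All parameters are now fixed, and constants may depend on them. The equation is $i\dot v=Hv+\mu Gf(v)$. We write $(\cdot,\cdot)=\operatorname{Re}\la\cdot,\cdot\ra$, $\zeta=\zeta_1+i\zeta_2$ and $\mathbf L\zeta=L_+\zeta_1+iL_-\zeta_2$.

\subsection{The case $\ell_+\ell_-<0$}
On $\{u,iu\}^\perp$ the form $\mathbf L$ has one negative eigenvalue $-\ell$, with unit eigenvector $j$, and it is coercive on the orthogonal complement of $j$. So there are normalized data arbitrarily close to $u$ with $E(v)<E(u)$. Suppose that such a solution stays in a small fixed neighbourhood of the circle.

Write $v=e^{i\theta}(u+\zeta)$ with $(\zeta,iu)=0$, and put $\beta=(\zeta,j)$. Then $(\zeta,u)=-\|\zeta\|^2/2$ and
\[
E(v)-E(u)=(\mathbf L\zeta,\zeta)+o(\|\zeta\|_{H^1}^2).
\]
Hence $\|\zeta\|_{H^1}\lesssim|\beta|$ and $\beta^2\gtrsim E(u)-E(v)$. In $H^{-1}$ we have
\[
i\dot\zeta=(\dot\theta+e)(u+\zeta)+\mathbf L\zeta+o(|\beta|).
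\]
Pairing with $u$ gives $\dot\theta+e=O(\beta)$. Pairing with $j$ then gives $\frac d{dt}(i\zeta,j)=-\ell\beta+o(|\beta|)$. Since $\beta$ stays away from $0$, the function $(i\zeta,j)$ is unbounded. This is a contradiction, so $u$ is unstable.

\subsection{The stable states}
Let $\ell_->0$. For an angle $\beta$, take $a,b$ at $s=\cos2\beta$ and put
\[
U_\beta=a\cos\beta+b\sin\beta,\qquad n_\beta=b\cos\beta-a\sin\beta .
\]
Then $u=U_{\beta_0}$ for some $\beta_0\in[0,\pi/2)$, and $E(U_\beta)=\E(\cos2\beta)$. By \eqref{us} and \eqref{Ep}, for a real number $e_\beta$,
\begin{equation}\label{curve}
HU_\beta+\mu Gf(U_\beta)=e_\beta U_\beta+k_\beta n_\beta,\qquad k_\beta=\tfrac12\tfrac d{d\beta}E(U_\beta).
\end{equation}
The function $\beta\mapsto(u,n_\beta)$ changes sign at $\beta_0$. So every normalized $v$ near the circle can be written as
\[
v=e^{i\theta}(U_\beta+\zeta),\qquad(\zeta_2,u)=(\zeta_1,n_\beta)=0,
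\]
with $\beta-\beta_0$ and $\|\zeta\|_{H^1}$ small. We also have $(\zeta_1,U_\beta)=-\|\zeta\|^2/2$. Expand $E-e_\beta\|\cdot\|^2$ at $U_\beta$. The linear term vanishes by \eqref{curve}. Since $L_+$ is coercive on $\{a,b\}^\perp$ and $L_-$ on $u^\perp$, we get
\begin{equation}\label{coer}
E(v)\ge E(U_\beta)+C^{-1}\|\zeta\|_{H^1}^2 .
\end{equation}

Suppose that $\beta_0$ is a strict local minimum of $E(U_\beta)$. By \eqref{coer}, $E(v)-E(u)$ has a positive lower bound on the normalized $v$ at any fixed small distance from the circle. The conservation laws, applied to $v/\|v\|$, then give stability.

The supposition holds when $\ell_+>0$, by the proof of Lemma \ref{L6}. It also holds at the attractive pitchfork when $\sigma\le\sigma^-_\hbar$. Indeed, there $\xi=\Xi(1)<\Xi(s)$ for $s<1$, so $\E'(s)<0$ by \eqref{EQ}.

\subsection{The degenerate unstable states}
Two cases remain, both with $\epsilon<0$ and $\sigma>\sigma_\hbar^->3.1$: the saddle-node and the pitchfork. By \eqref{EQ}, $\E'(s)$ is $\xi-\Xi(s)$ times a positive continuous factor. At the saddle-node $\Xi''>0$, and at the pitchfork $\Xi'(1)>0$. So $E(U_\beta)$ decreases as $\beta$ leaves $\beta_0$ on one side. On that side $|k_\beta|\asymp|\beta-\beta_0|^l$, with $l=2$ at the saddle-node and $l=3$ at the pitchfork.

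Take the initial datum $U_{\beta_1}$, with $\beta_1$ on that side and arbitrarily close to $\beta_0$. Suppose that the solution stays in a small fixed neighbourhood of the circle. By Lemma \ref{L3}, $U_\beta$ and $n_\beta$ are $C^2$ curves in $H^1$, and $(U_\beta',n_\beta)=1$. So $\theta$ and $\beta$ are $C^1$ functions of $t$. By \eqref{coer}, $\beta$ stays on the same side, and
\[
|\beta-\beta_0|\ge|\beta_1-\beta_0|,\qquad\|\zeta\|^2_{H^1}\lesssim|\beta-\beta_0|\,|k_\beta| .
\]
With $\vartheta=\dot\theta+e_\beta$, the equation reads
\[
-\dot\zeta_2=\vartheta(U_\beta+\zeta_1)+k_\beta n_\beta+R_1,\qquad\dot\beta U_\beta'+\dot\zeta_1=\vartheta\zeta_2+R_2 .
\]
In $H^{-1}$ we have $R_1=L_+^\beta\zeta_1+O(\|\zeta\|_{H^1}^2)$ and $R_2=O(\|\zeta\|_{H^1})$, where $L_+^\beta=H+\mu Gf'(U_\beta)-e_\beta$. Pairing the first equation with $u$ and the second with $n_\beta$ gives
\[
|\vartheta|\lesssim|k_\beta|+\|\zeta\|_{H^1},\qquad|\dot\beta|\lesssim\|\zeta\|_{H^1}.
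\]
Differentiating \eqref{curve} gives $L_+^\beta U_\beta'=e_\beta'U_\beta+k_\beta'n_\beta+k_\beta n_\beta'$. Therefore
\[
-\frac d{dt}(\zeta_2,U_\beta')=k_\beta+O\bigl(\|\zeta\|_{H^1}^2+|k_\beta|\,\|\zeta\|_{H^1}\bigr)=(1+o(1))\,k_\beta .
\]
The right side has a fixed sign and stays away from $0$, while $(\zeta_2,U_\beta')$ is bounded. This contradiction proves instability. Together with Lemma \ref{L6}, it completes the proof of Theorem \ref{T5}. \qed

\appendix

\section{Small powers}

We prove \eqref{key} for $\sigma<1$. The negative powers in \eqref{ptw} require lower bounds on $a$ and $b$. Lower bounds were used for a similar purpose, for positive solutions, in \cite{ABIK}. Near $s=-1$ we need in addition a cancellation across the nodal plane of $b$. Fix a small $\theta\in(0,1)$, depending only on $I$.

\begin{lemma}\label{L7}
For small $\hbar$ and $|\mu|$ we have $a+|b|\lesssim\vp^{1-\theta}$ and $a\gtrsim\vp^{1+\theta}$. If $\nabla V$ is bounded on a slab $\{|x_1|<r_0\}$, then also $|b|\gtrsim\min(1,|y_1|)\,\vp^{1+\theta}$.
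\end{lemma}

\begin{proof}
Each of $a,b$ solves an equation $(H+U)v=0$ with $|U|\le1$. Choose $R$ so that $\theta W\ge3$ on $\{r>R\}$. The identity
\[
H\vp^t=\bigl[(1-t)W-t\kappa+t(1-t)|\nabla\log\vp|^2\bigr]\vp^t
\]
shows that, on this set, $\vp^{1-\theta}$ is a supersolution and
\[
(H+U)\vp^{1+\theta}\le(2-\theta W)\vp^{1+\theta}\le0 .
\]
On $\{r\le R\}$ we have $a\asymp|b|\asymp\vp\asymp1$, by Harnack's inequality. All these functions vanish at infinity, so the maximum principle gives the first two bounds.

For the third we claim that, for each fixed $\rho$,
\begin{equation}\label{conv}
\sqrt\hbar\,\partial_1\log\vp\ge-o(1)\qquad\text{uniformly on }\{0\le y_1\le\rho\sqrt\hbar\}.
\end{equation}
Take any sequence $\hbar\to0$ and points $\bar y$ on the plane $y_1=0$. By \eqref{harn} and the bound on $\nabla V$, a subsequence of $\vp(\bar y+\sqrt\hbar\,\cdot)/\vp(\bar y)$ converges in $C^1_{loc}$. The limit is a positive even solution of $\Delta\phi=k^2\phi$ on $\R^d$, with a constant $k>0$. Every positive solution of this equation is an integral of the exponentials $e^{k\,y\cdot\varpi}$, $|\varpi|=1$, against a positive measure \cite{CL}. So $\phi$ is convex, and $\partial_1\phi\ge0$ for $y_1\ge0$. This proves \eqref{conv}.

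Choose $\beta>0$ so that $\theta W-2\ge2\beta^2/\hbar$ for $|y_1|\le1$. Let $\chi(t)=e^{\beta t}\sin\beta t$ for $0\le t\le\rho:=3\pi/(4\beta)$, and $\chi(t)=\chi(\rho)$ for $t\ge\rho$. Then $\chi\in C^{1,1}$ and $\chi'\ge0$. Put $h=\chi(y_1/\sqrt\hbar)\,\vp^{1+\theta}$. By \eqref{conv}, for $0<y_1<\rho\sqrt\hbar$ and small $\hbar$,
\[
(H+U)h\le-\hbar^{-1}\vp^{1+\theta}\,(\chi''-2\beta\chi'+2\beta^2\chi)=0 .
\]
So $h$ is a subsolution on $\Sigma\cap\{r>R\}$, and it vanishes on $y_1=0$. The maximum principle gives $b\gtrsim h$ on $\Sigma$.
\end{proof}

Suppose first that $s\ge-\frac12$. Then $p\ge\frac12$, and \eqref{ptw} and Lemma \ref{L7} give
\[
|Z|\lesssim\vp^{2\sigma+1-3\theta}\lesssim\vp,\qquad|D^2\Psi|\lesssim\vp^{2\sigma+2-6\theta}\lesssim\vp^2 .
\]
So \eqref{key} follows by dominated convergence, as before.

Now let $-1<s\le-\frac12$ and $\epsilon>0$, so that $q\ge\frac12$ and Hypothesis \ref{H3} applies. The same bounds hold for $|y_1|\ge1$. For $|y_1|<1$ we have
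\begin{equation}\label{slab}
|Z|\lesssim(1+|y_1|^{2\sigma-1})\,\vp,\qquad|D^2\Psi|\lesssim|y_1|^{-2}\vp^{2\sigma+2-6\theta}.
\end{equation}
The function $|y_1|^{2\sigma-1}$ is integrable on $(-1,1)$. Apply the trace inequality $\|v(y_1,\cdot)\|_{L^2}\le\|v\|_{H^1}$ to $\vp$ and to a test function. This gives $\|GZ\|_{H^{-1}}\lesssim1$.

It remains to show that the slab $0<y_1<1$ contributes $o(1)$ to $\int G\,D^2\Psi$. There $\vp\lesssim e^{-r}$ and $r\gtrsim\hbar^{-1/2}$. By \eqref{slab}, the part $y_1>\sqrt\hbar$ is therefore negligible. Write $y=(y_1,y')$, fix $y'$, and put $\vp_0=\vp(0,y')$. It suffices to prove that
\begin{equation}\label{line}
\Bigl|\int_0^{\sqrt\hbar}G\,D^2\Psi\,dy_1\Bigr|\lesssim\vp_0^2 .
\end{equation}

Call a quantity \emph{tame} if it is $O(\vp_0^{-K\theta})$ for an absolute constant $K$. For instance, $1/\hbar$ is tame. On the ball of radius $3\sqrt\hbar$ about $(0,y')$ we have $\vp\asymp\vp_0$, by \eqref{harn}. Rescale this ball to unit size. The equations \eqref{sys} then have bounded coefficients, so $a$ and $b$ are bounded in $C^1$ on a smaller ball. By Hypothesis \ref{H3} and the H\"older continuity of $\nabla\Psi$, the coefficients are bounded in a H\"older norm there. Schauder's estimate gives
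\[
\hbar^{j/2}\bigl(|\partial_1^ja|+|\partial_1^jb|\bigr)\lesssim\vp_0^{1-\theta},\qquad j\le2,\quad0\le y_1\le\sqrt\hbar .
\]
Put $\tilde w=b/a$ and $\tilde\varrho=G\,(a/\vp_0)^{2\sigma+2}$. By Lemma \ref{L7}, the quantities $\partial_1\tilde w$, $\partial_1^2\tilde w$, $\tilde\varrho$, $\partial_1\tilde\varrho$ and $1/\partial_1\tilde w(0)>0$ are tame. Hence there is $l\in(0,\sqrt\hbar\,]$, with $1/l$ tame, such that $\tilde w\le1$ and $\partial_1\tilde w\ge\frac12\partial_1\tilde w(0)$ on $[0,l]$. By \eqref{slab}, the integral over $[l,\sqrt\hbar]$ is $\vp_0^{2\sigma+2}$ times a tame quantity.

On $[0,l]$, homogeneity gives $G\,D^2\Psi=\vp_0^{2\sigma+2}\tilde\varrho\,J'(\tilde w)$, where
\[
J(t)=\partial_s^2\int_0^t\Psi(p^2,q^2x^2)\,dx=t\,\partial_s^2\tilde\Psi(p^2,q^2t^2)
\]
and
\[
B\,\tilde\Psi(A^2,B^2)=\frac{|B+A|^{2\sigma+2}(B+A)+|B-A|^{2\sigma+2}(B-A)}{(2\sigma+2)(2\sigma+3)}.
\]
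The right side is even in $A$ and odd in $B$. So $\tilde\Psi$, like $\Psi$, is homogeneous of degree $\sigma+1$ and $C^2$ on the closed quadrant minus the origin. Thus $J(0)=0$ and, uniformly in $s$,
\[
|J(t)|\lesssim t\,(p^2+q^2t^2)^{\sigma-1}\lesssim t^{2\sigma-1}\qquad(0<t\le1).
\]
An integration by parts gives
\[
\int_0^l\tilde\varrho\,J'(\tilde w)\,dy_1=\frac{\tilde\varrho\,J(\tilde w)}{\partial_1\tilde w}\Big|_{y_1=l}-\int_0^lJ(\tilde w)\,\partial_1\Bigl(\frac{\tilde\varrho}{\partial_1\tilde w}\Bigr)dy_1 .
\]
The right side is tame, because $\tilde w\ge\frac12y_1\partial_1\tilde w(0)$ and $y_1^{2\sigma-1}$ is integrable. So the left side of \eqref{line} is $O(\vp_0^{2\sigma+2-K\theta})$. This proves \eqref{line}, and hence \eqref{key}, once $K\theta\le2\min I$.

\end{document}
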